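\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sumd}{\sideset{}{^*}\sum}

\numberwithin{equation}{section}

\begin{document}

\title[Randomness of geometric progressions]
{On the randomness of geometric progressions modulo $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnold asked how random the residues of a geometric progression modulo
$N$ are. He proposed two tests: the sum of the squared gaps between
neighboring residues, and Kolmogorov's statistic. We determine the outcome
of both, over a full period, for a set of moduli of density one. The gaps
are exponentially distributed and the first statistic tends to its random
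value. The second statistic tends to zero.

The main arithmetic step is to show that for almost all $N$ the ratio of
the progression has nearly maximal order modulo every divisor of $N$. We
make use of the recent proof of the extended Riemann hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Arnold's problem}
Fix an integer $a$ with $|a|\geq 2$. If $N$ is coprime to $a$, then
multiplication by $a$ permutes the units modulo $N$. Its orbits are the
geometric progressions
$$
b,\ ba,\ \dots,\ ba^{T-1} \pmod N,
$$
where $T=\ord(a,N)$ is the order of $a$ modulo $N$. After division by $N$
they become periodic orbits of the chaotic map $x\mapsto ax$ of the circle.
They are also the output of the multiplicative congruential random number
generator. In a series of papers \cite{A1,A2,A3,A4}, Arnold asked to what
extent such a progression resembles a set of independent random points.

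List the elements of the orbit as $0<x_1<\dots<x_T<N$, and put
$x_{T+1}=x_1+N$. The mean spacing is $s=N/T$, and the normalized gaps are
$\delta_i=(x_{i+1}-x_i)/s$. Arnold's first test is the size of
$$
\beta(N,b)=\frac 1T\sum_{i=1}^T\delta_i^2 .
$$
This equals $1$ for equally spaced points, and tends to $2$ for independent
uniform points. Values below $2$ indicate repulsion, and values above $2$
indicate clustering. His second test is the size of the {\em Kolmogorov
parameter}
$$
\lambda(N,b)=\frac 1{\sqrt T}\sup_{0\leq t\leq 1}
\bigl|\#\{i\leq T: x_i\leq tN\}-tT\bigr| .
$$
For independent uniform points this has a continuous limiting distribution
on $(0,\infty)$.

Arnold's evidence was numerical. He observed a repulsion between the
residues \cite{A2,A3}, and for the progressions he tested he found values of
the Kolmogorov parameter like those of random sequences \cite{A4}. To our
knowledge, the behavior of these two statistics for a typical large modulus
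has not been determined, even conditionally.

\subsection{Results}
All moduli in this paper are coprime to $a$, and ``density one'' is meant
relative to the set of such moduli. We first show that on the scale of the
mean spacing the orbits look random.

\begin{thm}\label{t:gaps}
There is a set $\mathcal N$ of density one such that for every $u\geq0$,
$$
\frac 1T\#\{i\leq T:\delta_i>u\}\to e^{-u}
$$
as $N\to\infty$ in $\mathcal N$, uniformly over all units $b$ modulo $N$.
\end{thm}

In fact the orbit, seen from a random residue and with each point labeled by
its exponent, converges to a Poisson process (Theorem~\ref{t:poisson}).
Arnold's first test also depends on the rare long gaps, which we control as
well.

\begin{thm}\label{t:moments}
The set $\mathcal N$ can be chosen so that for every $0<\kappa<3$,
$$
\frac 1T\sum_{i=1}^T\delta_i^\kappa\to\Gamma(\kappa+1)
$$
as $N\to\infty$ in $\mathcal N$, uniformly in $b$. In particular
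$\beta(N,b)\to2$.
\end{thm}

So the repulsion disappears in the limit. The second test gives the opposite
verdict: on large scales the progression is too evenly spread to be random.

\begin{thm}\label{t:kolmogorov}
There is $\gamma>0$ such that for all $N$ in a set of density one,
$$
\lambda(N,1)\leq
\exp\Bigl(-\gamma\,\frac{\log\log N}{\log\log\log N}\Bigr).
$$
The same bound holds for the mean of $\lambda(N,b)$ over all units $b$.
\end{thm}

Some moduli must be excluded. For instance, all three conclusions fail for
$a=2$, $b=1$ along the sequence $N=2^k-1$.

Our proofs use the Riemann hypothesis for Dedekind zeta functions and
Dirichlet $L$-functions (ERH). A proof of it was given very recently by
OpenAI; we quote it from Liu \cite[Theorem 1.1 and Corollary 1.2]{Liu}, who
gives alternative proofs. A reader who prefers not to rely on these
preprints should read Theorems~\ref{t:gaps}--\ref{t:kolmogorov} as
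conditional on ERH. It enters only through \eqref{a:index} and
\eqref{a:grh}, and is not used in Sections~\ref{s:char}--\ref{s:long}.

\subsection{Earlier work}
For prime moduli, Davenport \cite{Da} found the spacing distribution of the
quadratic residues, and Rudnick and Zaharescu \cite{RZ} studied the spacings
in long initial segments of the powers of a primitive root. For composite
moduli, Poisson statistics were proved by Hooley \cite{H1} for the reduced
residues, by Kurlberg and Rudnick \cite{KR1} for the squares, and by
Granville and Kurlberg \cite{GK} for a large class of sets defined by the
Chinese Remainder Theorem. Moments of the gaps were bounded by Montgomery
and Vaughan \cite{MV2} for the reduced residues. Gabdullin \cite{Ga}
evaluated the sum of the squared gaps between squares, for a set of moduli
of positive density.

In these works on composite moduli, the set is the product of its
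projections to the prime power factors of $N$. A geometric progression is
usually far smaller than that product, because the orders of $a$ modulo
different primes have common factors.

Several of Arnold's other questions, on the length and the uniform
distribution of the orbits, are treated by Shparlinski \cite{Sh} and by
Kurlberg and Pomerance \cite{KP}. Aistleitner \cite{Ai} studied the
Kolmogorov parameter in a different setting, that of real progressions
modulo one with randomly chosen parameters.

\subsection{Outline of the argument}
The indicator function of an orbit is a combination of Dirichlet characters.
In Section~\ref{s:char} we split it into components, each of which has a
level $q$ dividing $N$. The number of components of level $q$ is at most
$$
h(q)=\phi(q)/\ord(a,q).
$$
In a correlation sum, Weil's bound saves about the square root of the
largest level that occurs. Hence only bounded levels matter, provided that
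$h(q)\ll q^{\epsilon}$ for {\em all} divisors $q$ of $N$. For such moduli we
obtain Poisson statistics in Section~\ref{s:poisson}, and a bound for the
number of long gaps in Section~\ref{s:long}. In Section~\ref{s:regular} we
show that most moduli have this property.

Theorem~\ref{t:kolmogorov} is proved in Section~\ref{s:kolmogorov}. A
typical $N$ has many prime factors $p$ for which the group generated by
$a^2$ has the group of squares modulo $p$ as a direct factor. Each of them
contributes a quadratic Gauss sum to the exponential sums over the orbit,
and so reduces their normalized size by a factor close to $\sqrt2$. We bound
what is left on average over $b$. To pass to $b=1$, we let one of these
primes play the role of the random multiplier.

The restriction $\kappa<3$ comes from the exponent $1/4$ in Burgess' bound,
and we do not know how to remove it. We also prove nothing about the
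Kolmogorov parameter of an incomplete period.

\subsection{Notation}
We write $e(t)=e^{2\pi it}$. The letters $p,p',\ell$ denote primes, and
$\omega(n)$ is the number of distinct primes dividing $n$. We let $N_*$ be
the product of the prime powers $p^k\,\|\,N$ with $k\geq2$. The average over
$x$ modulo $N$ is denoted by $\E$. A starred sum runs over tuples with
pairwise distinct entries. The number $\epsilon>0$ is arbitrarily small and
may change from line to line. The results we quote are stated in the
Appendix.

\section{Geometric progressions and characters}\label{s:char}

\subsection{Regular moduli}
Let $B\geq1$. We say that $N$ is {\em $B$-regular} if
\begin{equation}\label{regular}
N_*\leq B,\qquad \sum_{p\mid N}\frac 1{\sqrt{\log p}}\leq B,\qquad
\log h(q)\leq B\sqrt{\log q}\quad\text{for all } q\mid N .
\end{equation}
Such an $N$ has at most $B\sqrt{\log Q}$ prime factors up to $Q$, and so at
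most $B\,2^{B\sqrt{\log Q}}$ divisors up to $Q$. Therefore
\begin{equation}\label{few}
\sum_{q\mid N,\ q\leq Q}h(q)\ll_{B,\epsilon}Q^\epsilon\qquad(Q\geq1).
\end{equation}
In Sections~\ref{s:char}--\ref{s:long}, implied constants may depend on $B$
and on other fixed parameters, but not on $N$ or $b$.

\subsection{Components}\label{components}
The construction in this subsection applies to every $N$. For $j\in\Z$,
define a function of period $N$ by
$$
F_j(x)=\begin{cases} s\,e(jn/T)&\text{if } x\equiv ba^n \bmod N,\\
0&\text{if $x$ is not in the orbit of $b$.}\end{cases}
$$
There are $h(N)$ characters $\chi$ modulo $N$ with $\chi(a)=e(j/T)$, and
orthogonality gives
$$
F_j=\frac N{\phi(N)}\sum_{\chi(a)=e(j/T)}\overline{\chi(b)}\,\chi .
$$
Let $u_p(x)$ equal $-1$ if $p\mid x$, and $1/(p-1)$ otherwise. This function
has mean zero, and $|u_p|$ has mean $2/p$. If $\chi$ is induced by the
primitive character $\chi^*$ of conductor $c$, then
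$$
\frac N{\phi(N)}\chi=\frac c{\phi(c)}\chi^*
\prod_{p\mid N,\ p\nmid c}(1+u_p).
$$
Multiplying out, we express $F_j$ as the sum of the functions
\begin{equation}\label{component}
\Phi=\overline{\chi(b)}\,\frac c{\phi(c)}\,\chi^*\prod_{p\mid d}u_p ,
\end{equation}
where $\chi(a)=e(j/T)$, and $d$ runs over the square-free divisors of $N$
coprime to $c$. We call $\Phi$ a {\em component} of $F_j$, of {\em level}
$q=cd$.

A component of level $q$ has period $q$, is bounded by $q/\phi(q)$, and has
mean zero if $q>1$. It is determined by a character modulo $q$ with a
prescribed value at $a$, so $F_j$ has at most $h(q)$ components of level
$q$. The only component of $F_0$ of level one is the constant $1$.

For $Y\geq1$, let $F_j^Y$ be the sum of the components of $F_j$ of level at
most $Y$. The function $F_0^Y$ is real, since its set of components is
closed under conjugation. If $N$ is $B$-regular, then \eqref{few} shows that
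$F_j^Y$ has $O(Y^\epsilon)$ components, and hence
\begin{equation}\label{supbound}
|F_j^Y(x)|\ll Y^\epsilon .
\end{equation}

\subsection{Correlations}
Let $N$ be $B$-regular, fix $r\geq1$, and let $J$ be a set of $L$
consecutive integers.

\begin{lem}\label{l:weil}
Let $\Phi_1,\dots,\Phi_r$ be components, of levels $q_1,\dots,q_r$, and put
$q=\max q_i$. Then
\begin{equation}\label{corr}
\sumd_{y\in J^r}\Bigl|\E\prod_{i=1}^r\Phi_i(x+y_i)\Bigr|
\ll L^rq^{-1/2+\epsilon}.
\end{equation}
\end{lem}

\begin{proof}
We may assume that $q=q_1$. Up to a constant of modulus one, $\Phi_i$ is a
product of local factors, one for each $p\mid q_i$. Each is either $u_p$, or
$p/(p-1)$ times a non-principal character modulo a power of $p$. By the
Chinese Remainder Theorem, the average in \eqref{corr} is a product of local
averages over the primes dividing $q_1\cdots q_r$. Each local average is at
most $2^r$ in absolute value.

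Suppose that $p\mid q$, that $p\nmid N_*$, and that $p\nmid y_1-y_i$ for all
$i\geq2$. We claim that the local average at $p$ is $O_r(p^{-1/2})$. If one
of the local factors is $u_p$, it is even $O_r(1/p)$. Otherwise it is a
bounded multiple of
$$
\frac1p\sum_{x\bmod p}\ \prod_{i:\,p\mid q_i}\chi_i(x+y_i)
$$
with non-principal characters $\chi_i$ modulo $p$. Since $y_1$ differs
modulo $p$ from the other shifts, Weil's bound \eqref{a:weil} proves the
claim.

The product of these primes is at least
$q/\bigl(B\prod_{i\geq2}\gcd(q,y_1-y_i)\bigr)$. Also
$C^{\omega(q_1\cdots q_r)}\ll q^\epsilon$ for any fixed $C$. Thus
$$
\Bigl|\E\prod_{i=1}^r\Phi_i(x+y_i)\Bigr|\ll
q^{-1/2+\epsilon}\prod_{i=2}^r\gcd(q,y_1-y_i)^{1/2}.
$$
Now sum over $y_2,\dots,y_r$, using
$$
\sum_{0<|m|<L}\gcd(q,m)^{1/2}\leq\sum_{f\mid q}f^{1/2}\,\frac{2L}f
\ll Lq^\epsilon ,
$$
and then sum over $y_1$.
\end{proof}

\begin{prop}\label{p:corr}
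Let $j_1,\dots,j_r\in\Z$ and $Y\geq1$. Sum the left side of \eqref{corr}
over all tuples in which $\Phi_i$ is a component of $F_{j_i}$ and the
largest level exceeds $Y$. The result is $O(L^rY^{-1/2+\epsilon})$.
\end{prop}

\begin{proof}
By \eqref{few} there are $O(Q^\epsilon)$ tuples with largest level in
$(Q,2Q]$. Apply Lemma~\ref{l:weil}, and sum over $Q=Y,2Y,4Y,\dots$.
\end{proof}

\section{Regularity implies Poisson statistics}\label{s:poisson}

\subsection{}
Choose $x$ uniformly at random modulo $N$, and form the point process
$$
\Xi=\Bigl\{\Bigl(\frac nT,\frac ys\Bigr):\ n\bmod T,\ y\in\Z,\
x+y\equiv ba^n\bmod N\Bigr\}\subset(\R/\Z)\times\R .
$$

\begin{thm}\label{t:poisson}
Fix $B$. Along any sequence of pairs $(N,b)$ in which $N$ is $B$-regular and
$s\to\infty$, the process $\Xi$ converges in distribution to the Poisson
process of intensity one.
\end{thm}

\begin{proof}
Fix integers $j_1,\dots,j_r$ and bounded intervals $I_1,\dots,I_r$. The
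integral of $\prod_i e(j_it_i)1_{I_i}(v_i)$ against the $r$-th factorial
moment measure of $\Xi$ equals
\begin{equation}\label{factorial}
\frac1{s^r}\sumd_{y_i\in sI_i\cap\Z}\ \E\prod_{i=1}^rF_{j_i}(x+y_i).
\end{equation}
By Proposition~\ref{p:corr}, replacing each $F_{j_i}$ by $F_{j_i}^Y$ changes
this by $O(Y^{-1/3})$. We fix $Y$ and evaluate the limit of the new
expression. Note that $T\to\infty$, because $N$ divides $a^T-1$.

If $j\neq0$ and $T>|j|Y$, then a character with $\chi(a)=e(j/T)$ has order
greater than $Y$. Its conductor is then greater than $Y$ too, and so
$F_j^Y=0$.

On the other hand, $F_0^Y-1$ is a sum of $O_Y(1)$ bounded functions of mean
zero and period at most $Y$. Hence
$$
\sum_{y\in sI\cap\Z}F_0^Y(x+y)=s|I|+O_Y(1)
$$
for every $x$. Tuples with a repeated entry contribute $O_Y(s^{r-1})$ to a
product of $r$ such sums.

Letting $Y\to\infty$, we find that \eqref{factorial} tends to $\prod|I_i|$
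if all $j_i$ vanish, and to zero otherwise. By Weyl's criterion, the
factorial moment measure of any product of rectangles tends to its volume.
So the numbers of points of $\Xi$ in disjoint rectangles have, in the limit,
the joint factorial moments of independent Poisson variables. These moments
determine the distribution.
\end{proof}

\subsection{}
For an integer $L\geq0$, let $V(L)$ be the probability that none of
$x+1,\dots,x+L$ lies in the orbit. A gap of length $g$ accounts for
$\max(g-L,0)$ such residues $x$. Therefore
\begin{equation}\label{void}
V(L)=D(L/s),\qquad\text{where}\quad
D(u)=\frac1T\sum_{i=1}^T\max(\delta_i-u,0).
\end{equation}
The function $D$ is convex and non-increasing, with Lipschitz constant one.
Along a sequence as in Theorem~\ref{t:poisson} we get
$$
D(u)=V(\lfloor us\rfloor)+O(1/s)\to e^{-u}.
$$
If convex functions converge to a differentiable function, then their
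one-sided derivatives converge to its derivative. Thus along such a sequence
\begin{equation}\label{gaplaw}
\frac1T\#\{i:\delta_i>u\}\to e^{-u}\qquad(u>0).
\end{equation}

\section{Long gaps}\label{s:long}

In this section we prove the following bound.

\begin{prop}\label{p:void}
Fix $0<\theta<2$. If $N$ is $B$-regular, then $V(L)\ll(s/L)^\theta$ for all
integers $L\geq s$.
\end{prop}

We treat small levels by Burgess' bound and large levels by a fourth moment.
Gabdullin \cite[Lemma 4.3]{Ga} makes a similar division for the squares, in
the range where $L$ exceeds a large power of the mean spacing. We need to go
down to $L=s$, so we will keep the large levels together.

\subsection{Small levels}

\begin{lem}\label{l:burgess}
Fix $0<\eta<1$, and put $Y=L^{4-\eta}$. There is $\nu=\nu(\eta)>0$ such that
for $B$-regular $N$ and every $x$,
$$
\sum_{y=1}^LF_0^Y(x+y)=L+O(L^{1-\nu}).
$$
\end{lem}

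\begin{proof}
There are $O(L^\epsilon)$ components of level $1<q\leq Y$, so it suffices to
save a fixed power of $L$ for each of them. In \eqref{component} we
substitute
$$
\prod_{p\mid d}u_p(x)=\frac1{\phi(d)}\sum_{f\mid d}\mu(f)\,f\,1_{f\mid x}.
$$
The coefficients here have total size $O(d^\epsilon)$. If $c=1$ then $d>1$.
An interval of length $L$ contains $L/f+O(1)$ multiples of $f$, the main
terms cancel, and the sum is $O(L^\epsilon)$.

If $c>1$, we are left with sums of $\chi^*$ over at most $L$ consecutive
integers. Write $c=c_0c_1$ with $c_0=\gcd(c,N_*)\leq B$. Then $c_1$ is
square-free and coprime to $c_0$. If $c_1=1$, these sums are bounded.
Otherwise we split them into classes modulo $c_0$, and obtain sums of a
non-principal character modulo $c_1$ over intervals. By \eqref{a:burgess}
each is
$$
\ll L^{1-1/k}\,Y^{(k+1)/(4k^2)+\epsilon}
\ll L^{1+(4-\eta-\eta k)/(4k^2)+\epsilon}.
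$$
Any fixed $k>4/\eta$ gives a power saving.
\end{proof}

\subsection{Proof of Proposition~\ref{p:void}}
We may assume that $L$ is large. With $Y=L^{4-\eta}$, define real numbers
$$
z_y=F_0(x+y)-F_0^Y(x+y)\quad(1\leq y\leq L),\qquad
\sigma_k=\sum_{y=1}^Lz_y^k .
$$
Newton's identities give
$$
A:=\sumd_{y_1,\dots,y_4}z_{y_1}z_{y_2}z_{y_3}z_{y_4}
=\sigma_1^4-6\sigma_1^2\sigma_2+3\sigma_2^2+8\sigma_1\sigma_3-6\sigma_4 .
$$
Since $|\sigma_3|\leq\sigma_2^{3/2}$ and $\sigma_4\leq\sigma_2^2$, we have
$A\geq\frac12\sigma_1^4-C\sigma_2^2$ with an absolute constant $C$.

We have $F_0^2=sF_0$, and $\sum_yF_0(x+y)=\sigma_1+O(L)$ by
Lemma~\ref{l:burgess}. Together with \eqref{supbound} this yields
$$
\sigma_2\leq2s\sum_yF_0(x+y)+2\sum_yF_0^Y(x+y)^2
\ll s|\sigma_1|+sL+L^{1+\epsilon}.
$$
Any fixed multiple of $s^2\sigma_1^2$ is at most $\frac14\sigma_1^4+O(s^4)$,
and $s\leq L$. Hence for every $x$,
$$
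\sigma_1^4\leq4A+O(s^2L^2+L^{2+\epsilon}).
$$
Proposition~\ref{p:corr} shows that $|\E A|\ll L^4Y^{-1/2+\epsilon}$. If
none of $x+1,\dots,x+L$ lies in the orbit, then $|\sigma_1|\geq L/2$ by
Lemma~\ref{l:burgess}. Therefore
$$
V(L)\leq\frac{16}{L^4}\,\E\sigma_1^4\ll
L^{-2+\eta/2+\epsilon}+(s/L)^2 .
$$
As $s\geq1$, the proposition follows on taking $\eta$ and $\epsilon$ small.
\qed

\subsection{Moments of the gaps}
For $u\geq2$, Proposition~\ref{p:void} and \eqref{void} give
$$
\frac1T\#\{i:\delta_i>2u\}\leq\frac{D(u)}u\leq\frac{V(\lfloor us\rfloor)}u
\ll u^{-1-\theta}.
$$
Thus $\delta_i^\kappa$ is uniformly integrable for each $\kappa<3$. By
\eqref{gaplaw}, along any sequence as in Theorem~\ref{t:poisson} we have
\begin{equation}\label{momentlaw}
\frac1T\sum_{i=1}^T\delta_i^\kappa\to\int_0^\infty u^\kappa e^{-u}\,du
=\Gamma(\kappa+1)\qquad(0<\kappa<3).
\end{equation}

\section{Most moduli are regular}\label{s:regular}

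From now on implied constants may depend on $a$. We let $X$ be large and
write $\LL=\log\log X$.

\subsection{Reduction to primes}
Following Kurlberg and Rudnick \cite[Section 5]{KR2}, we compare the order
modulo a composite number with the product of the orders modulo its prime
factors. We need the comparison for all divisors of $N$ at once, so we
charge each common factor to the larger of the two primes involved. For
$p\mid N$ put
$$
g_p=\prod_{p'\mid N,\ p'<p}\gcd(p-1,p'-1).
$$
Suppose that $q\mid N$ is square-free and that all its prime factors are
less than $p$. Then $\gcd(\ord(a,p),\ord(a,q))\leq g_p$, and so
$h(pq)\leq h(q)h(p)g_p$. Passing from a divisor of $N$ to its square-free
kernel divides $\phi$ by at most $N_*$ and does not increase the order. By
induction,
\begin{equation}\label{hproduct}
h(q)\leq N_*\prod_{p\mid q}h(p)g_p\qquad\text{for all }q\mid N .
\end{equation}

Let $\mathcal E$ be the set of primes $p\nmid a$ with $h(p)>\log p$. By
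\eqref{a:index}, it has $O(t\log\log t/\log^2t)$ elements up to $t$. Hence
\begin{equation}\label{exceptional}
\sum_{p\in\mathcal E}\frac1p<\infty .
\end{equation}

\begin{prop}\label{p:regular}
The upper density of the set of moduli which are not $B$-regular tends to
zero as $B\to\infty$.
\end{prop}

\begin{proof}
Call a non-negative function $f(N)$ {\em tight} if the upper density of
$\{N:f(N)>B\}$ tends to zero as $B\to\infty$. A function of bounded mean is
tight, and so is a finite sum of tight functions.

The function $N_*$ is tight, because the reciprocals of the powerful numbers
have a finite sum. The sum in \eqref{regular} has mean at most
$\sum_p1/(p\sqrt{\log p})<\infty$. By \eqref{hproduct},
$$
\log h(q)\leq\log N_*+W(N)\sqrt{\log q},\qquad
W(N)=\sum_{p\mid N}\frac{\log h(p)+\log g_p}{\sqrt{\log p}} .
$$
Since $h(1)=1$, it remains to show that $W$ is tight.

The terms $\log h(p)$ with $p\in\mathcal E$ give a tight function. Indeed,
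by \eqref{exceptional}, the integers with a prime factor $p>y$ in
$\mathcal E$ have upper density tending to zero as $y\to\infty$. The terms
$\log h(p)$ with $p\notin\mathcal E$ have mean at most
$\sum_{p\geq3}\log\log p/(p\sqrt{\log p})<\infty$.

For the remaining terms, write $\log\gcd(p-1,p'-1)$ as the sum of
$\Lambda(k)$ over the common divisors $k$ of $p-1$ and $p'-1$. By
\eqref{a:bt}, their mean is at most
$$
\sum_p\frac1{p\sqrt{\log p}}\sum_{k\mid p-1}\Lambda(k)
\sum_{\substack{p'<p\\p'\equiv1\bmod k}}\frac1{p'}
\ll\sum_p\frac{(\log\log3p)^2}{p\sqrt{\log p}}<\infty .
$$
Here we used the elementary bound
$\sum_{k\mid n}\Lambda(k)/\phi(k)\ll\log\log3n$.
\end{proof}

\subsection{The mean spacing}
The following bounds suffice for us. Sharper ones are in \cite{LP}.

\begin{lem}\label{l:spacing}
For all but $o(X)$ moduli $N\leq X$ we have
$2^{\LL/2}\leq s\leq\exp(\LL^3)$.
\end{lem}

\begin{proof}
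There are at least $2^{\omega(N)-1}$ square roots of $1$ modulo $N$, and a
cyclic group contains at most two of them. Hence
$s\geq h(N)\geq2^{\omega(N)-2}$, and the lower bound follows from
\eqref{a:tk}.

For the upper bound, note that by \eqref{a:bt} the mean of
$\sum_{p\mid N}\log g_p$ over $N\leq X$ is
$$
\ll\LL^2\sum_k\frac{\Lambda(k)}{\phi(k)^2}\ll\LL^2 .
$$
After discarding $o(X)$ moduli, we may therefore assume that this sum is at
most $\LL^{5/2}$. We may also assume that $N_*\leq\LL$, that
$\omega(N)\leq2\LL$, and that $N$ has no prime factor $p>\LL$ in
$\mathcal E$. Then $h(p)\leq\log X$ for all $p\mid N$, and \eqref{hproduct}
gives $\log h(N)\ll\LL^{5/2}$. Finally,
$s=h(N)N/\phi(N)\ll\LL\,h(N)$.
\end{proof}

\subsection{Proof of Theorems~\ref{t:gaps} and \ref{t:moments}}
Enumerate the statements \eqref{gaplaw} and \eqref{momentlaw} with rational
$u$ and $\kappa$. Let $E_k$ be the set of $N$ for which, for some $b$, one
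of the first $k$ quantities differs from its asserted limit by more than
$1/k$.

For each $B$, the mean spacing $s$ is bounded on the $B$-regular elements of
$E_k$, by \eqref{gaplaw} and \eqref{momentlaw}. These elements have density
zero by Lemma~\ref{l:spacing}. Letting $B\to\infty$ and using
Proposition~\ref{p:regular}, we see that $E_k$ has density zero.

Given countably many sets of density zero, there is a set $\mathcal N$ of
density one which meets each of them in a finite set. Along $\mathcal N$
both limits hold for rational $u$ and $\kappa$, uniformly in $b$. They
extend to all $u$ by monotonicity, and to all $\kappa<3$ by uniform
integrability. \qed

\section{The Kolmogorov parameter}\label{s:kolmogorov}

We use the parameters
$$
R=\exp(2\LL^3),\qquad M=\exp(\LL^7),\qquad P=\exp(\sqrt{\log X}),
$$
so that $R^7<M<P$ for large $X$. All but $o(X)$ moduli $N\leq X$ satisfy
\begin{equation}\label{typical}
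N>\sqrt X,\qquad\omega(N)\leq2\LL,\qquad s\leq\exp(\LL^3),\qquad
\sum_{d\mid N}d^{-1/2}\leq\LL .
\end{equation}
This follows from \eqref{a:tk}, from Lemma~\ref{l:spacing}, and from the
fact that the last sum has bounded mean.

For $n$ coprime to $a$, let $K_n$ be the group generated by $a^2$ modulo
$n$, and put
$$
S_n(m)=\frac1{\sqrt{\#K_n}}\sum_{x\in K_n}e\Bigl(\frac{mx}n\Bigr),\qquad
Z_n(b)=\sum_{1\leq m\leq M}\frac{|S_n(mb)|+|S_n(mab)|}m .
$$
We denote by $\overline Z_n$ the mean of $Z_n(b)$ over the units $b$ modulo
$n$.

\subsection{Removing the high frequencies}
The Erd\H os--Tur\'an inequality would cost a factor $\log N$, which is more
than we can save. We therefore show first that frequencies beyond $M$ are
negligible. The next lemma is a form of an estimate of Montgomery and
Vaughan \cite{MV1}; we follow the argument in \cite[Section 5]{GS}.

\begin{lem}\label{l:twist}
Let $\sqrt X<N\leq X$, and let $\psi$ be a character modulo a divisor of
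$N$, with conductor greater than $N/R$. Then for $\alpha\in\R$ and
$M/R\leq u\leq N$,
$$
\sum_{m\leq u}\psi(m)e(m\alpha)\ll\frac{u\log^2X}R .
$$
\end{lem}

\begin{proof}
Let $2\leq v\leq N$. Choose a reduced fraction $f/k$ with $k\leq v^{2/3}$
and $|\alpha-f/k|\leq1/(kv^{2/3})$. On integers coprime to $k$, the function
$e(mf/k)$ is a combination of the characters $\xi$ modulo $k$, with
coefficients of total size at most $\sqrt k$. Each $\psi\xi$ is
non-principal, since $k\leq N^{2/3}<N/R$. By \eqref{a:grh} and partial
summation,
$$
\sum_{p\leq v}\psi(p)e(p\alpha)\ll
\sqrt k\Bigl(1+\frac{v^{1/3}}k\Bigr)\sqrt v\,\log^2X\ll v^{5/6}\log^2X .
$$

Put $y=R^6$. By \eqref{a:smooth}, there are $O(u/R)$ integers $m\leq u$ with
no prime factor greater than $y$. Write each other $m$ as $m'p$, where $p$
is its largest prime factor. For fixed $m'$ the prime $p$ runs over an
interval, so these integers contribute
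$$
\ll\sum_{m'\leq u/y}(u/m')^{5/6}\log^2X\ll uy^{-1/6}\log^2X .
$$
\end{proof}

\begin{prop}\label{p:low}
If $N\leq X$ satisfies \eqref{typical}, then for every unit $b$,
$$
\lambda(N,b)\ll Z_N(b)+\frac1{\log X}.
$$
\end{prop}

\begin{proof}
Put
$$
G(m)=\sum_{i=1}^Te(mx_i/N)=T\,\E\bigl(F_0(x)e(mx/N)\bigr).
$$
In the definition of $\lambda$ we may restrict $tN$ to half-integers, which
changes the supremum by $O(1)$. Then
$$
1_{x_i\leq tN}-t=\{x_i/N-t\}-\{x_i/N\},
$$
where the braces denote fractional parts. We insert the expansion
$$
\{v\}=\frac12-\sum_{0<|m|\leq N}\frac{e(mv)}{2\pi im}
+O\Bigl(\frac1{N\|v\|}\Bigr),
$$
in which $\|v\|$ is the distance to the nearest integer. The errors add up
to $O(\log N)$, and so
$$
\sqrt T\,\lambda(N,b)\ll\log N+
\sup_t\Bigl|\sum_{m=1}^N\frac{G(m)e(mt)}m\Bigr| .
$$
The orbit is either $bK_N$ or the disjoint union of $bK_N$ and $abK_N$.
Hence the terms with $m\leq M$ contribute at most $\sqrt T\,Z_N(b)$.

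For the other terms we use Section~\ref{components}. Let $\Phi$ be a
component of $F_0$ of level $q=cd$. The coefficient $\E(\Phi(x)e(mx/N))$
vanishes unless $m=m'N/q$ with $m'\in\Z$. In that case it equals
$w\psi(m')$, where $\psi$ is the character modulo $q$ induced by
$\overline{\chi^*}$, and $w$ is a constant with $|w|=\sqrt c/\phi(q)$. This
follows from the formula for the Gauss sum of a primitive character, and the
fact that $u_p$ has Fourier coefficient $-1/(p-1)$ at each non-zero
frequency. The contribution of $\Phi$ to the terms with $m>M$ thus has
absolute value
$$
\frac{\sqrt c}s\,\frac q{\phi(q)}\,|U_\Phi|,\qquad
U_\Phi=\sum_{Mq/N<m'\leq q}\frac{\psi(m')e(m'tN/q)}{m'} .
$$
There are at most $2^{\omega(N)}h(N)=2^{\omega(N)}s\,\phi(N)/N$ components.
Their total contribution is therefore at most
$2^{\omega(N)}\max_\Phi\sqrt c\,|U_\Phi|$.

If $c\leq N/R$ we use the trivial bound $U_\Phi\ll\log X$. If $c>N/R$, then
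$Mq/N>M/R$, and Lemma~\ref{l:twist} with partial summation gives
$U_\Phi\ll(\log X)^3/R$. In view of \eqref{typical}, the terms with $m>M$
contribute
$$
\ll(\log X)^5\sqrt{N/R}=(\log X)^5\sqrt{Ts/R}\ll\sqrt T/\log X .
$$
The term $\log N$ is smaller still.
\end{proof}

\subsection{Isolated primes}
We call a prime factor $p$ of $n$ {\em isolated in $n$} if
\begin{itemize}
\item $p>P$, $p\equiv3\bmod4$ and $p^2\nmid n$;
\item $a^2$ has order $(p-1)/2$ modulo $p$;
\item $(p-1)/2$ is coprime to $\phi(n/p)$.
\end{itemize}
If $p$ and $p'$ are distinct and isolated in $n$, then $p'$ is isolated in
$n/p$. Primes of a similar kind are used in \cite{EPS,KP} to construct
moduli with unusually large orders.

\begin{lem}\label{l:isolated}
There is $\gamma_1>0$ such that all but $o(X)$ moduli $N\leq X$ have at
least $\gamma_1\LL/\log\LL$ isolated prime factors.
\end{lem}

\begin{proof}
Put $z=\LL^3$. Let $\mathcal S$ be the set of primes $P<p\leq X$ for which
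$(p-1)/2$ has no prime factor $\ell\leq z$. This condition selects a
proportion
$$
\frac12\prod_{2<\ell\leq z}\Bigl(1-\frac1{\ell-1}\Bigr)\gg\frac1{\log z}
$$
of the reduced classes modulo $2\prod_{\ell\leq z}\ell$. This modulus is
$P^{o(1)}$, so \eqref{a:grh} gives
$\sum_{p\in\mathcal S}1/p\gg\LL/\log\LL$. By \eqref{a:tk}, all but $o(X)$
integers $N\leq X$ have $\gg\LL/\log\LL$ prime factors in $\mathcal S$.

We discard three sets of moduli. The first consists of those divisible by
the square of a prime greater than $z$; there are $O(X/z)$ of them. The
second consists of those with a prime factor $p>P$ such that $h(p)>z$. By
\eqref{a:index} and partial summation, there are $O(X\LL/z)+o(X)$ of them.
The third consists of those with two distinct prime factors congruent to $1$
modulo the same prime $\ell>z$. As in \cite[Section 5]{KR2}, the bound
\eqref{a:bt} shows that their number is
$$
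\ll X\sum_{\ell>z}\frac{\LL^2}{\ell^2}\ll\frac{X\LL^2}z .
$$
All three sets have size $o(X)$.

Let $N$ be one of the remaining moduli, and let $p\in\mathcal S$ divide $N$.
Then $p\equiv3\bmod4$ and $p^2\nmid N$. As $h(p)$ divides $p-1$ and is at
most $z$, it is $1$ or $2$. So $a^2$ has order $(p-1)/2$ modulo $p$. A prime
dividing $(p-1)/2$ exceeds $z$, and it cannot divide $\phi(N/p)$, since $N$
lies in neither the first nor the third set. Hence $p$ is isolated in $N$.
\end{proof}

\begin{lem}\label{l:peel}
Let $p$ be isolated in $n$, and let $\bar p$ be its inverse modulo $n/p$.
For every unit $b$ modulo $n$,
$$
Z_n(b)\leq\sqrt{2/3}\;Z_{n/p}(b\bar p).
$$
In particular, $\overline Z_n\leq\sqrt{2/3}\;\overline Z_{n/p}$.
\end{lem}

\begin{proof}
The orders of $a^2$ modulo $p$ and modulo $n/p$ are coprime. The Chinese
Remainder Theorem therefore identifies $K_n$ with $K_{n/p}\times K_p$, and
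$K_p$ is the group of squares modulo $p$. Since $p\equiv3\bmod4$, a
non-trivial additive character sums over $K_p$ to $(-1\pm i\sqrt p)/2$. For
$p\nmid m$ this gives
$$
|S_n(m)|^2=\frac{p+1}{2(p-1)}\,|S_{n/p}(m\bar p)|^2
\leq\frac23\,|S_{n/p}(m\bar p)|^2 .
$$
All the frequencies occurring in $Z_n(b)$ are coprime to $p$, because
$M<P$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:kolmogorov}}

\subsubsection{The average over $b$}
For any modulus $n$, orthogonality gives
$$
\sum_{b\bmod n}|S_n(mb)|^2
=\frac n{\#K_n}\,\#\{(x,x')\in K_n^2: m(x-x')\equiv0\bmod n\}
\leq n\gcd(m,n).
$$
Suppose that $N\leq X$ satisfies \eqref{typical}, and let $n\mid N$. By the
Cauchy--Schwarz inequality,
$$
\overline Z_n\leq2\Bigl(\frac n{\phi(n)}\Bigr)^{1/2}
\sum_{m\leq M}\frac{\gcd(m,n)^{1/2}}m
\ll\LL^{1/2}\log M\sum_{d\mid n}d^{-1/2}\ll\LL^9 .
$$

Call $N\leq X$ {\em good} if it satisfies \eqref{typical} and has at least
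$\gamma_1\LL/\log\LL$ isolated prime factors. All but $o(X)$ moduli are
good. We remove the isolated primes one at a time with Lemma~\ref{l:peel},
and apply the last bound to what is left. It follows that there is
$\gamma_2>0$ such that, for large $X$, every good $N$ and every prime $p$
isolated in $N$,
\begin{equation}\label{meanbound}
\overline Z_N\leq\overline Z_{N/p}\leq\rho^2,\qquad\text{where}\quad
\rho=\exp\Bigl(-\gamma_2\frac{\LL}{\log\LL}\Bigr).
\end{equation}

\subsubsection{The orbit of $1$}
We claim that $Z_N(1)\leq\rho$ for all but $o(X)$ good moduli. Suppose that
$N$ is good and $Z_N(1)>\rho$. Write $N=np$ with $p$ isolated in $N$. Then
$n\leq X/P$, and
\begin{equation}\label{cofactor}
h(n)\leq h(N)\leq\exp(\LL^3),\qquad\overline Z_n\leq\rho^2 .
\end{equation}
Moreover $Z_n(\bar p)>\rho$, by Lemma~\ref{l:peel}.

We fix $n\leq X/P$ with $h(n)\leq\exp(\LL^3)$ and
$\overline Z_n\leq\rho^2$, and count the possible primes $p\leq v=X/n$. The
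function $Z_n$ is constant on the cosets of $K_n$ in the group of units.
By Markov's inequality it exceeds $\rho$ on a proportion at most $\rho$ of
these cosets.

The number $H$ of cosets is at most $2h(n)$. By \eqref{a:grh}, each coset
contains
$$
\frac{\pi(v)}H+O(\sqrt v\,\log^2X)\ll\frac v{H\log v}
$$
primes up to $v$. In the last step we used $v\geq P$ and
$H\leq2\exp(\LL^3)$. Hence there are $O(\rho v/\log v)$ choices for $p$. The
number of good moduli with $Z_N(1)>\rho$ is therefore
$$
\ll\rho X\sum_{n\leq X/P}\frac1{n\log(X/n)}\ll\rho\LL X=o(X),
$$
which proves the claim.

\subsubsection{Conclusion}
Combine the claim and \eqref{meanbound} with Proposition~\ref{p:low}. For
all but $o(X)$ moduli $N\leq X$, both $\lambda(N,1)$ and the mean of
$\lambda(N,b)$ are $O(\rho)$. Since $\log\log N=\LL+O(1)$ for
$\sqrt X<N\leq X$, the theorem follows for any $0<\gamma<\gamma_2$. \qed

\appendix
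\section{Results quoted from analytic number theory}

\subsection{Character sums}
Let $\chi_1,\dots,\chi_r$ be non-principal characters modulo a prime $p$,
and suppose that $y_1\not\equiv y_i\bmod p$ for $i\geq2$. Weil's bound
\cite[Theorem 11.23]{IK} gives
\begin{equation}\label{a:weil}
\Bigl|\sum_{x\bmod p}\chi_1(x+y_1)\cdots\chi_r(x+y_r)\Bigr|\leq r\sqrt p .
\end{equation}
Let $\chi$ be a non-principal character to a square-free modulus $c$.
Burgess' bound \cite[Theorem 2]{Bu} states that for every integer $k\geq1$,
\begin{equation}\label{a:burgess}
\sum_{x<m\leq x+L}\chi(m)\ll_{k,\epsilon}
L^{1-1/k}c^{(k+1)/(4k^2)+\epsilon}.
\end{equation}

\subsection{Prime factors}
The following three facts are standard; see \cite{Te}. The Brun--Titchmarsh
inequality and partial summation give, uniformly for $k,t\geq2$,
\begin{equation}\label{a:bt}
\sum_{p\leq t,\ p\equiv1\bmod k}\frac1p\ll\frac{\log\log3t}{\phi(k)} .
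\end{equation}
If $\mathcal S$ is a set of primes up to $X$ and
$\sigma=\sum_{p\in\mathcal S}1/p\geq1$, then the Tur\'an--Kubilius
inequality gives
\begin{equation}\label{a:tk}
\sum_{N\leq X}\bigl(\#\{p\in\mathcal S:p\mid N\}-\sigma\bigr)^2\ll X\sigma .
\end{equation}
For $u\geq y\geq2$, the number $\Psi(u,y)$ of integers up to $u$ with no
prime factor greater than $y$ satisfies
\begin{equation}\label{a:smooth}
\Psi(u,y)\ll u\exp\Bigl(-\frac{\log u}{2\log y}\Bigr).
\end{equation}

\subsection{Consequences of ERH}
By \cite[Theorem 1.1 and Corollary 1.2]{Liu}, every zero in the open
critical strip of a Dedekind zeta function, or of a Dirichlet $L$-function,
has real part $1/2$. We use two consequences.

The first is obtained by Hooley's method \cite{H2}, and we take it from
\cite[Theorem 6]{KP}. For $1\leq z\leq\log t$,
\begin{equation}\label{a:index}
\#\{p\leq t: p\nmid a,\ h(p)\geq z\}\ll_a
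\frac{\pi(t)}z+\frac{t\log\log t}{\log^2t}.
\end{equation}
The second is classical \cite[Chapter 5]{IK}. For a non-principal character
$\chi$ modulo $k$ and $v\geq2$,
\begin{equation}\label{a:grh}
\sum_{p\leq v}\chi(p)\ll\sqrt v\,\log^2(kv).
\end{equation}

\end{document}
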